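\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\cle}{\mathcal{E}}
\newcommand{\clf}{\mathcal{F}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\clk}{\mathcal{K}}
\newcommand{\clm}{\mathcal{M}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Lemma}[Theorem]{\sc Lemma}
\newtheorem{Proposition}[Theorem]{\sc Proposition}
\newtheorem{Corollary}[Theorem]{\sc Corollary}
\newtheorem{Definition}[Theorem]{\sc Definition}

\begin{document}

\title[Commuting hypercontractions]{Commuting hypercontractions and a converse to the theorems of And\^o and It\^o}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{47A13, 47A20, 47A45, 47A60, 47B20, 47B32}
\keywords{Hypercontraction, subnormal operator, commuting contractions, unitary dilation, von Neumann inequality, Bergman shift}

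\begin{abstract}
We determine which rotation invariant hereditary conditions, imposed on each member of a commuting tuple of contractions separately, force the tuple to have a unitary dilation up to similarity. The answer depends on one numerical invariant. For conditions satisfied by all isometries, we also show that von Neumann's inequality holds only in the cases given by the theorems of And\^o and It\^o. In particular, three commuting subnormal contractions, or three commuting $m$-hypercontractions, can violate von Neumann's inequality and need not be similar to a triple with a unitary dilation. Eight of them need not be jointly polynomially bounded.
\end{abstract}

\maketitle

\section{Introduction}

Two classical theorems provide unitary dilations of commuting contractions. That of And\^o \cite{Ando} restricts the number of operators: every commuting pair dilates. That of It\^o \cite{Ito} restricts their kind: any number of commuting isometries extend to commuting unitaries. A tuple $T=(T_1,\dots,T_d)$ with a unitary dilation satisfies
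\begin{equation}\label{vN}
\|p(T)\|\le C\|p\|_\infty,\qquad \|p\|_\infty=\sup_{z\in\T^d}\|p(z)\|,
\end{equation}
with $C=1$ for all polynomials $p$ with matrix coefficients. For scalar polynomials, \eqref{vN} with $C=1$ is \emph{von Neumann's inequality}, and $T$ is \emph{polynomially bounded} if \eqref{vN} holds with some $C$. Three commuting contractions need not dilate \cite{Parrott}, and they can violate von Neumann's inequality \cite{CD,Var}. Very recently it was shown that for triples the inequality does not hold with any universal constant \cite{New}.

The known positive results for three or more operators mostly assume a joint positivity condition, see for instance \cite{BDHS}. Single operators, on the other hand, have a rich model theory. Following Agler \cite{JA2}, a contraction $T$ is an \emph{$m$-hypercontraction} if
\[
\sum_{k=0}^m(-1)^k\binom mk T^kT^{*k}\ge0,
\]
and it is \emph{pure} if $T^{*n}\to0$ strongly. The pure ones are modelled by the shift $M_z$ on the $\cle$-valued weighted Bergman space $A^2_m(\cle)$ with kernel $(1-z\bar w)^{-m}I_\cle$. Moreover, $T$ is an $m$-hypercontraction for all $m$ if and only if $T^*$ is subnormal. Bhattacharjee and Das \cite{BD} carried this model over to a class of commuting pairs whose product is an $m$-hypercontraction, by means of an explicit And\^o type dilation. One would like to know whether such one-variable structure can lead beyond pairs. Do commuting hypercontractions, or commuting subnormal contractions, have a unitary dilation? More generally, what can replace the isometries in It\^o's theorem?

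In this article we answer these questions for all classes of the following kind. Hilbert spaces are complex and separable throughout.

\begin{Definition}
A \emph{circular family} is a class $\clf$ of contractions, containing an operator on a nonzero space, such that
\begin{enumerate}[\rm(i)]
\item $\clf$ is closed under unitary equivalence, countable direct sums and restriction to invariant subspaces, and
\item $T\otimes U\in\clf$ whenever $T\in\clf$ and $U$ is unitary.
\end{enumerate}
\end{Definition}

This is a rotation invariant version of Agler's notion of a family \cite{JA3}, without the requirement of closure under $*$-representations. The isometries, the subnormal contractions, the hyponormal contractions and the adjoints of $m$-hypercontractions are circular families. So is any class of contractions defined by inequalities $\sum_n a_nT^{*n}T^n\ge0$. We write $T\in\clf_1\times\dots\times\clf_d$ if $T_1,\dots,T_d$ act on one space and $T_i\in\clf_i$. Apart from commutativity, no relation between the $T_i$ will be assumed.

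Our first result says that the family in It\^o's theorem cannot be enlarged at all.

\begin{Theorem}\label{A}
Let $\clf_1,\dots,\clf_d$ be circular families, each containing all isometries. The following are equivalent:
\begin{enumerate}[\rm(i)]
\item at most two of the $\clf_i$ contain an operator which is not an isometry;
\item every commuting $T\in\clf_1\times\dots\times\clf_d$ has a unitary dilation;
\item every commuting $T\in\clf_1\times\dots\times\clf_d$ satisfies von Neumann's inequality.
\end{enumerate}
\end{Theorem}

If similarity is allowed, there is more room. For a contraction $T$ let $Q_T\ge0$ be given by $Q_T^2=\text{SOT-}\lim_n T^{*n}T^n$, and put
\[
\delta(\clf)=\lim_{n\to\infty}\ \sup_{T\in\clf}\|T^{*n}T^n-Q_T^2\|\in[0,1].
\]
The suprema decrease with $n$. Thus $\delta(\clf)=1$ means that $\clf$ has orbits which keep almost all of their norm for an arbitrarily long time and later lose almost all of it. The main result is the following.

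\begin{Theorem}\label{B}
Let $\clf_1,\dots,\clf_d$ be circular families. The following are equivalent:
\begin{enumerate}[\rm(i)]
\item $\delta(\clf_i)=1$ for at most two indices $i$;
\item there is a constant $C$ such that \eqref{vN} holds for all matrix polynomials and all commuting $T\in\clf_1\times\dots\times\clf_d$;
\item every commuting $T\in\clf_1\times\dots\times\clf_d$ is jointly similar to a tuple with a unitary dilation.
\end{enumerate}
Furthermore, if $\delta(\clf_i)=1$ for at least eight indices, then some commuting $T\in\clf_1\times\dots\times\clf_d$ is not polynomially bounded.
\end{Theorem}

For a single circular family $\clf$, three conditions are therefore equivalent: $\delta(\clf)<1$; all commuting triples from $\clf$ dilate up to similarity; all finite commuting tuples from $\clf$ are polynomially bounded. The standard families fall on the negative side.

\begin{Corollary}\label{C}
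Consider any one of the following classes:
\begin{enumerate}[\rm(a)]
\item the subnormal contractions;
\item the operators that are pure $m$-hypercontractions for every $m$;
\item for a fixed $m\ge2$, the operators unitarily equivalent to the restriction of $M_z$ to an invariant subspace of some $A^2_m(\cle)$.
\end{enumerate}
The class contains a commuting triple which violates von Neumann's inequality, a commuting triple which is not similar to any triple with a unitary dilation, and a commuting $8$-tuple which is not polynomially bounded.
\end{Corollary}

The examples of Abrahamse \cite{Abr} and Lubin \cite{Lubin} show that commuting subnormal operators need not have commuting normal extensions. They concern pairs, and so leave the question of unitary dilations untouched. We know of no earlier example of commuting subnormal contractions without a unitary dilation. Positive results under a hypothesis on all but two of the operators were obtained for Ritt operators by Arrigoni and Le Merdy \cite{ALM}, and for operators of polygonal type by Le Merdy and Reshmi \cite{LMR}. Those hypotheses confine the peripheral spectrum to a finite set and are not rotation invariant.

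When each $\clf_i$ consists of all contractions, the negative half of Theorem~\ref{B} follows from \cite{New}, and we claim no novelty for that case. The point is that the failure persists inside every family with $\delta=1$, however small. The key is a dilation procedure which replaces the members of a tuple, one at a time, by operators from prescribed families, while preserving commutativity and the families to which the other members belong.

The article is organized as follows. Section~\ref{families} contains the basic properties of circular families and the positive halves of both theorems. Theorem~\ref{A} is proved in Section~\ref{ito}. The dilation procedure is developed in Section~\ref{layered} and applied to Theorem~\ref{B} in Section~\ref{nodilation}. The last section gives an explicit example and proves Corollary~\ref{C}.

\section{Circular families}\label{families}

We use the theorems of Arveson and Paulsen in the following form (see \cite[Chapters 7 and 9]{Paulsen}). A commuting tuple has a unitary dilation if and only if \eqref{vN} holds for all matrix polynomials with $C=1$. It is jointly similar to a tuple with a unitary dilation if and only if this holds with some $C$.

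For a circular family $\clf$, let $\clm(\clf)$ be the set of all sequences $\gamma(n)=\|T^nx\|^2$, $n\ge0$, with $T\in\clf$. These sequences are nonincreasing, and we write $\gamma(\infty)$ for the limit. The set $\clm(\clf)$ is closed under positive multiples, under the shift $\gamma\mapsto\gamma(\cdot+1)$, and under sums $\sum_j\gamma_j$ with $\sum_j\gamma_j(0)<\infty$.

Let $S$ be a linear map on a vector space, and let $N$ be a positive semidefinite quadratic form on that space. We say that \emph{$S$ is of class $\clf$ for $N$} if $S$ induces a member of $\clf$ on the Hilbert space determined by $N$. This property passes to finite sums of forms and to pull-backs by intertwining maps, since $\clf$ is closed under direct sums and restrictions.

\begin{Lemma}\label{shift}
Let $\gamma\in\clm(\clf)$, and let $q$ be a positive semidefinite form on a vector space $E$, with separable completion. Then multiplication by $z$ on $E[z]$ is of class $\clf$ for the form $\sum_n\xi_nz^n\mapsto\sum_n\gamma(n)q(\xi_n)$.
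\end{Lemma}

\begin{proof}
Write $\gamma(n)=\|T^nx\|^2$, and let $(u_n)$ be the standard basis of $\ell^2(\Z)$. The map $\xi z^n\mapsto T^nx\otimes u_n\otimes\xi$ is isometric. It intertwines multiplication by $z$ with $T\otimes U\otimes I$, where $U$ is the bilateral shift.
\end{proof}

\begin{Lemma}\label{tails}
Let $\delta(\clf)=1$ and $\eta>0$.
\begin{enumerate}[\rm(i)]
\item For every $N$ there is $\gamma\in\clm(\clf)$ with $\gamma(0)=1$, $\gamma(N)>1-\eta$ and $\gamma(\infty)<\eta$.
\item Let $\tau$ be a sequence with $0\le\tau\le\eta$. Suppose that $\tau(n)\to0$, or that some member of $\clm(\clf)$ has a positive limit. Then there is $\sigma\in\clm(\clf)$ with $\sigma\ge\tau$ and $\sigma(0)\le4\eta$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By definition there is $\gamma\in\clm(\clf)$ with $\gamma(0)=1$ and $\gamma(N)-\gamma(\infty)>1-\eta$. This gives (i).

If a member of $\clm(\clf)$ has a positive limit, then a multiple of one of its shifts lies between $\eta$ and $2\eta$, and we take this as $\sigma$. If $\tau(n)\to0$, choose $0=n_0<n_1<\cdots$ such that $\tau(n)\le2^{-j}\eta$ for $n\ge n_j$. By (i) there are $\gamma_j\in\clm(\clf)$ with $\gamma_j(0)=1$ and $\gamma_j(n_{j+1})\ge\frac12$. Take $\sigma=\sum_{j\ge0}2^{1-j}\eta\,\gamma_j$.
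\end{proof}

For the positive results we insert the operators one at a time into polynomials with operator coefficients. This approach is due to Daher and Pisier and was developed by Hartz, see \cite{Hartz}. For general contractions each step costs the logarithm of the degree.

\begin{Proposition}\label{coeff}
If $\delta(\clf)<1$, there is a constant $C_\clf$ with the following property. Whenever $T\in\clf$ and $F(z)=\sum_jA_jz^j$ is a polynomial whose coefficients commute with $T$, the operator $F(T)=\sum_jA_jT^j$ satisfies
\[
\|F(T)\|\le C_\clf\|F\|_\infty .
\]
For the family of isometries one can take $C_\clf=1$.
\end{Proposition}

\begin{proof}
First let $T$ be an isometry, with minimal unitary extension $U$. An operator $A$ commuting with $T$ extends, by the formula $U^{-n}x\mapsto U^{-n}Ax$, to an operator $\hat A$ of the same norm commuting with $U$. The map $A\mapsto\hat A$ is linear, and $\hat A$ commutes with the spectral measure $E$ of $U$. Hence $\sum_j\hat A_jU^j$ is a norm limit of orthogonal sums $\sum_k\widehat{F(z_k)}E(I_k)$ with $z_k\in\T$. Its norm is thus at most $\|F\|_\infty$.

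Now let $T$ be any contraction and $Q=Q_T$. For the seminorm $\|Qx\|$, the operator $T$ is isometric, and each $A$ commuting with $T$ has norm at most $\|A\|$. The first paragraph therefore gives
\begin{equation}\label{Qbound}
\|QF(T)x\|\le\|F\|_\infty\|x\|.
\end{equation}

Choose $n$ and $0<\theta<1$ such that $\|T^nx\|^2\le\theta^2\|x\|^2+\|Qx\|^2$ for all $T\in\clf$. Since $\|QT^nx\|=\|Qx\|$, iteration yields
\[
\|T^{kn}x\|\le\theta^k\|x\|+c\|Qx\|,\qquad c=(1-\theta^2)^{-1/2}.
\]
Fix $k$ such that $N=kn$ satisfies $\theta^k(N+1)\le\frac12$. Let $C_r\le r+1$ be the best constant for polynomials of degree at most $r$. If $F$ is such a polynomial and $\|F\|_\infty\le1$, then $\|A_j\|\le1$. So $F=\sum_{j<N}A_jz^j+z^NG$ with $\|G\|_\infty\le N+1$. Applying \eqref{Qbound} to $G$, we obtain
\[
\|F(T)\|\le N+\theta^k(N+1)C_r+c(N+1).
\]
Hence $C_r\le2N+2c(N+1)$ for every $r$.
\end{proof}

\begin{Corollary}\label{positive}
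Let $T\in\clf_1\times\dots\times\clf_d$ be commuting, and let $\delta(\clf_i)<1$ for $i\ge3$. Then \eqref{vN} holds for all matrix polynomials with $C=\prod_{i\ge3}C_{\clf_i}$.
\end{Corollary}

\begin{proof}
For $d\le2$ this is And\^o's theorem. For $d\ge3$, use induction and apply Proposition~\ref{coeff} to $I\otimes T_d$ and $F(z)=p(T_1,\dots,T_{d-1},z)$.
\end{proof}

This proves (i)$\Rightarrow$(ii) in Theorems~\ref{A} and~\ref{B}. In both theorems (ii)$\Rightarrow$(iii) follows from the facts recalled at the start of the section.

\section{Maximality of the family of isometries}\label{ito}

We need a variant of the Kaijser--Varopoulos polynomial \cite{Var}. Polynomials of this form were studied in \cite{GKW,Holbrook}. Let
\begin{equation}\label{p0}
p_0(z)=2(z_1^2+z_2^2+z_3^2)-5(z_1z_2+z_2z_3+z_3z_1).
\end{equation}
It is symmetric, and $p_0(0,t,-t)=9t^2$.

\begin{Lemma}\label{eleven}
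$\|p_0\|_\infty=11$.
\end{Lemma}

\begin{proof}
We have $p_0(1,1,-1)=11$. For the upper bound, homogeneity allows us to assume that $z\in\T^3$ and $z_1z_2z_3=1$. With $s=z_1+z_2+z_3$ we then have $p_0=2s^2-9\bar s$. If $|s|\le1$, this is at most $11$ in modulus. The discriminant of $x^3-sx^2+\bar sx-1$ is
\[
|s|^4+18|s|^2-8\operatorname{Re}s^3-27=\prod_{i<j}(z_i-z_j)^2=-\prod_{i<j}|z_i-z_j|^2\le0.
\]
Hence for $|s|\ge1$,
\[
|p_0|^2=4|s|^4+81|s|^2-36\operatorname{Re}s^3\le\tfrac12(243-|s|^4)\le121. \qedhere
\]
\end{proof}

Fix $\rho>11$ with $\rho^2<243/2$. As in Rudin's approximation theorem \cite[Chapter 5]{Rudin}, set
\[
g_0=\frac{p_0/\rho+(z_1z_2z_3)^3}{1+\tilde p_0/\rho},\qquad \tilde p_0(z)=(z_1z_2z_3)^3p_0(z_1^{-1},z_2^{-1},z_3^{-1}).
\]
This function is holomorphic near the closed tridisc and unimodular on $\T^3$. It agrees with $p_0/\rho$ up to terms of degree at least $9$.

\begin{proof}[Proof of Theorem~\ref{A}]
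It remains to prove (iii)$\Rightarrow$(i). Suppose that each of $\clf_1,\clf_2,\clf_3$ contains a non-isometry. We construct a commuting triple violating von Neumann's inequality. Any remaining operators can be taken to be the identity.

For $i=1,2,3$, the set $\clm(\clf_i)$ contains a nonconstant sequence. After scaling, it has the form $c_i+\beta_i$, where $c_i\ge0$, $\beta_i(0)=1$ and $\beta_i$ decreases to $0$. Choose $n$ so large that $\eta=\max_i\beta_i(n)$ satisfies
\begin{equation}\label{margin}
243/\rho^2>2+4\eta .
\end{equation}

Let $\{i,j,k\}=\{1,2,3\}$. Let $\nu_i$ be the translate of Haar probability measure carried by the coset $\{z_j^n=-z_k^n\}\subset\T^2$. Let $\mu_i$ be the sum of $\nu_i$ and $\eta$ times normalized Lebesgue measure on $\T^2$. In $L^2(\nu_i)$, a monomial $z_j^az_k^b$ with $0\le a,b<n$ is orthogonal to every other analytic monomial. It follows that for $q\in\C[z_j,z_k]$,
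\begin{equation}\label{dom}
B_i(q):=\sum_{a,b}\beta_j(a)\beta_k(b)|\hat q(a,b)|^2\le\int|q|^2\,d\mu_i .
\end{equation}

For $q\in\C[z_1,z_2,z_3]$ write $q=\sum_aq_{i,a}z_i^a$, where $q_{i,a}$ does not involve $z_i$. Define
\begin{align*}
N_i(q)&=\sum_a\big(c_i+\beta_i(a)\big)\int|q_{i,a}|^2\,d\mu_i,\\
B(q)&=\sum_\alpha\beta_1(\alpha_1)\beta_2(\alpha_2)\beta_3(\alpha_3)|\hat q(\alpha)|^2,
\end{align*}
and put $N=N_1+N_2+N_3-B$. For each $i$,
\begin{align*}
N(q)={}&\sum_a\big(c_i+\beta_i(a)\big)\Big(\int|q_{i,a}|^2\,d\mu_i-B_i(q_{i,a})\Big)\\
&+\Big(c_i\sum_aB_i(q_{i,a})+N_j(q)+N_k(q)\Big).
\end{align*}
By \eqref{dom} and Lemma~\ref{shift}, the first line is a positive form for which multiplication by $z_i$ is of class $\clf_i$. The second line is a positive form for which it is isometric. So the coordinate multiplications induce a commuting triple $S\in\clf_1\times\clf_2\times\clf_3$ on the Hilbert space determined by $N$.

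Let $g(z)=g_0(z_1^n,z_2^n,z_3^n)$. Its Taylor series converges absolutely on the closed tridisc, so the formulas above apply to $g$, and $\|g(S)1\|^2=N(g)$. Since $|g|=1$ on $\T^3$, we have $\sum_a\int|g_{i,a}|^2d\mu_i=1+\eta$. Also, $\int|g_{i,0}|^2d\nu_i$ is the squared $H^2$ norm of $g_0(0,t,-t)$, which is at least $81/\rho^2$. Thus
\[
N_i(g)\ge c_i(1+\eta)+81/\rho^2,\qquad N_i(1)=(c_i+1)(1+\eta).
\]
Every monomial in $g$ has an exponent at least $n$, so $B(g)\le\eta$, whereas $B(1)=1$. By \eqref{margin},
\[
N(g)-N(1)\ge243/\rho^2-2-4\eta>0.
\]
Hence $\|g(S)\|>1=\|g\|_\infty$, and a Taylor polynomial of $g$ violates von Neumann's inequality.
\end{proof}

\section{Dilation of layered representations}\label{layered}

Fix $L\ge1$ and let $\Lambda=\Z^L$, with basis $e_1,\dots,e_L$. The \emph{level} $|a|$ of $a\ne0$ is the largest $l$ with $a_l\ne0$, and $|0|=0$. Let $\Lambda_+$ consist of $0$ and all $a\neq0$ with $a_{|a|}>0$. This semigroup defines a total order on $\Lambda$, and
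\[
|a+a'|=\max(|a|,|a'|)\qquad(a,a'\in\Lambda_+).
\]
Representations of $\Lambda_+$ are understood to be unital.

\begin{Definition}
A representation $\pi$ of $\Lambda_+$ on $\clh$ is \emph{layered} if it is unitarily equivalent to the restriction to an invariant subspace of a direct sum $\rho_0\oplus\dots\oplus\rho_L$ of representations, where $\rho_l(a)$ is an isometry for $|a|\le l$ and $\rho_l(a)=0$ for $|a|>l$.
\end{Definition}

A layered representation describes the powers of one operator on $L$ widely separated time scales. Replacing $\Z^L$ by $\Z$ through rapidly increasing frequencies is a classical device in harmonic analysis. The next lemma carries this out inside a given family, and with control of the whole commutant. We write $\clh^{(\infty)}$ and $W^{(\infty)}$ for direct sums of countably many copies.

\begin{Lemma}\label{step}
Let $\delta(\clf)=1$, let $\pi$ be a layered representation on $\clh$, let $A\subset\Lambda_+$ be finite, and let $\varepsilon>0$. There exist a homomorphism $\varphi:\Lambda\to\Z$ with $\varphi(A)\subset\Z_+$, a closed subspace $\clk\subset\clh^{(\infty)}$, an operator $S\in\clf$ on $\clk$ and a bounded map $V:\clh\to\clk$ with the following properties.
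\begin{enumerate}[\rm(i)]
\item If $W$ commutes with $\pi(\Lambda_+)$, then $\clk$ is invariant under $W^{(\infty)}$. The restriction $\tilde W=W^{(\infty)}|_\clk$ commutes with $S$, and $\tilde WV=VW$.
\item $\|V^*S^{\varphi(a)}V-\pi(a)\|<\varepsilon$ for all $a\in A$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Choose an integer $b\ge2$, larger than the moduli of all coordinates of the elements of $A$, such that $X=\{0,\dots,b-1\}^L$ satisfies
\begin{equation}\label{folner}
\#\big(X\cap(X+a)\big)>(1-\varepsilon/2)\,\#X\qquad(a\in A).
\end{equation}
Below, $\kappa$ denotes constants depending only on $b$ and $L$.

\smallskip
\emph{Step 1: two identities.} An \emph{$l$-block} is an equivalence class of $X$ for the relation $|x-x'|\le l$. Blocks are intervals of the ordered set $X$. The $0$-blocks are the singletons, and $X$ is the only $L$-block. For an $l$-block $B$, write $l(B)=l$ and $x_B=\min B$. If $l<L$, let $B^+$ be the $(l+1)$-block containing $B$. Put $w_B=x_B+be_l$ if $l\ge1$, and $w_B=x_B$ if $l=0$. For every $x\in B$, the element $w_B-x$ lies in $\Lambda_+$ and has level $l$.

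For $Y\subset X$ and $w\in\Lambda$ with $w-Y\subset\Lambda_+$, define a form on $\clh^X$ by
\[
[Y,w](h)=\Big\|\sum_{x\in Y}\pi(w-x)h_x\Big\|^2 .
\]
Let $R$ be the sum of the finitely many forms $[Y,w]$ in which $w=w_B$ for some block $B$. Then $R(h)\le\kappa\|h\|^2$.

Regard $\clh$ as a subspace of the space of $\rho_0\oplus\dots\oplus\rho_L$, and write $h_x^{(l)}$ for the components of $h_x$. For an $l$-block $B$ put
\[
q_B(h)=\Big\|\sum_{x\in B}\rho_l(w_B-x)h_x^{(l)}\Big\|^2 .
\]
For nonempty $Y$ and fixed $j$, the norm of $\sum_{x\in Y}\rho_j(w-x)h_x^{(j)}$ is the same for all $w$ such that every $w-x$, $x\in Y$, lies in $\Lambda_+$ and has level at most $j$. Indeed, if $w\le w'$ are two such elements, then $\rho_j(w'-w)$ is an isometry. Comparing components, we get
\begin{equation}\label{id1}
q_B=[B,w_B]-[B,w_{B^+}]\qquad(B\ne X).
\end{equation}

Next let $y\in X$, let $X_y=\{x\in X:x\le y\}$, and let $B_0\subset\dots\subset B_L$ be the blocks containing $y$. For $x\in X_y$ we have $|w_{B_j}-x|=\max(j,|y-x|)$. So $\rho_l(w_{B_j}-x)$ vanishes unless $l\ge j$ and $x\in B_l$. The same observation as before gives
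\begin{equation}\label{id2}
\sum_{l=j}^Lq_{B_l}(h)=[X_y,w_{B_j}](h)\qquad\text{for $h$ supported on $X_y$}.
\end{equation}

\smallskip
\emph{Step 2: choice of scales.} Let $\eta>0$ be small and put $N_0=1$. By Lemma~\ref{tails}(i), we can choose successively $\gamma_0,N_1,\gamma_1,\dots,N_L,\gamma_L$, with $\gamma_l\in\clm(\clf)$ and $N_l$ positive integers, so that
\begin{equation}\label{scales}
\gamma_l(0)=1,\quad\gamma_l(bN_l)>1-\eta,\quad\gamma_l(N_{l+1})<\eta,\quad N_{l+1}\ge4bN_l .
\end{equation}
The last two conditions apply for $l<L$. Let $\varphi(a)=\sum_{l=1}^La_lN_l$. If $a\ne0$ has all coordinates at most $2b$ in modulus, then $\varphi(a)$ is nonzero and has the sign of $a_{|a|}$. In particular, $\varphi(A)\subset\Z_+$ and $\varphi$ is strictly increasing on $X$. Put $s_B=\varphi(x_B)$. For an $l$-block $B$ with $l<L$, and any other $l$-block $B'$, we have
\begin{equation}\label{gaps}
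0\le s_B-s_{B^+}\le(b-1)N_{l+1},\qquad|s_B-s_{B'}|\ge N_{l+1}.
\end{equation}

\smallskip
\emph{Step 3: the operator $S$.} For $n\ge0$ let
\[
E_n=\{h\in\clh^X:h_x=0\text{ whenever }\varphi(x)>n\}.
\]
These spaces increase with $n$. Let $\sigma\in\clm(\clf)$, to be chosen in Step 4, and define a form on $E_n$ by
\[
G_n=\sum_{B:\ s_B\le n}\gamma_{l(B)}(n-s_B)\,q_B+\sigma(n)R .
\]
Give the space of polynomials $\sum_nh_nz^n$ with $h_n\in E_n$ the form $\sum_nG_n(h_n)$. Let $\clk$ be the resulting Hilbert space, and let $S$ be multiplication by $z$. The form $q_B$ vanishes on $E_n$ for $n<s_B$. So the contribution of $B$ is the pull-back of a form as in Lemma~\ref{shift} under division by $z^{s_B}$. That lemma also applies to the contribution of $R$. Hence $S\in\clf$.

\smallskip
\emph{Step 4: the commutant.} We choose $\sigma$ so that every $G_n$ is a combination of the forms $[Y,w]$ with nonnegative coefficients.

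Fix $n$, and let $y$ be the largest element of $X$ with $\varphi(y)\le n$. Let $B_0\subset\dots\subset B_L$ be the blocks containing $y$. Put $\theta_l=\gamma_l(n-s_{B_l})$ and $\theta_{-1}=0$. A block with $s_B\le n$ is either one of the $B_l$ or lies entirely below $y$. In the latter case we write $B<y$. By \eqref{id1} and \eqref{id2},
\begin{equation}\label{expand}
\begin{split}
G_n={}&\sum_{j=0}^L(\theta_j-\theta_{j-1})[X_y,w_{B_j}]\\
&+\sum_{B<y}\gamma_{l(B)}(n-s_B)\big([B,w_B]-[B,w_{B^+}]\big)+\sigma(n)R .
\end{split}
\end{equation}

If $B<y$ is an $l$-block, then $n-s_B\ge s_{B_l}-s_B\ge N_{l+1}$. Its coefficient in the second sum is therefore less than $\eta$.

Moreover, $\theta_{l+1}-\theta_l>-\eta$ for $0\le l<L$. Indeed, if $n-s_{B_l}\ge N_{l+1}$, then $\theta_l<\eta$. Otherwise $n-s_{B_{l+1}}<bN_{l+1}$ by \eqref{gaps}, and then $\theta_{l+1}>1-\eta$.

Let $\tau(n)$ be the sum of the moduli of the negative coefficients in the two sums in \eqref{expand}. We have shown that $\tau(n)\le\kappa\eta$. Also
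\[
\tau(n)\le\sum_{B:\ s_B\le n}\gamma_{l(B)}(n-s_B),
\]
so $\tau(n)\to0$ unless some $\gamma_l$ has a positive limit. By Lemma~\ref{tails}(ii) there is $\sigma\in\clm(\clf)$ with $\sigma\ge\tau$ and $\sigma(0)\le4\kappa\eta$. With this choice, $G_n=\sum_{Y,w}c_{n,Y,w}[Y,w]$ on $E_n$, where the sum is finite and $c_{n,Y,w}\ge0$. Thus
\[
\sum_nh_nz^n\longmapsto\Big(\sqrt{c_{n,Y,w}}\,\sum_{x\in Y}\pi(w-x)(h_n)_x\Big)_{n,Y,w}
\]
identifies $\clk$ with a subspace of $\clh^{(\infty)}$. If $W$ commutes with $\pi$, this map carries the action of $W$ on all the entries $(h_n)_x$ to the action of $W^{(\infty)}$. Hence $\clk$ is invariant under $W^{(\infty)}$, and $\tilde W$ commutes with $S$.

\smallskip
\emph{Step 5: the map $V$.} Let $\iota_x:\clh\to\clh^X$ be the inclusion at $x$, and set
\[
Vu=(\#X)^{-1/2}\sum_{x\in X}(\iota_xu)z^{\varphi(x)} .
\]
Then $V$ is bounded and $\tilde WV=VW$, which completes the proof of (i).

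For $x,y\in X$ and $a\in A$, the equation $\varphi(x)+\varphi(a)=\varphi(y)$ holds only if $x+a=y$. At $n=\varphi(y)$ we have $1-\eta<\theta_l\le1$ for all $l$, by \eqref{scales} and \eqref{gaps}. Since $w_{B_0}=y$, formula \eqref{expand} shows that $G_{\varphi(y)}-[X_y,y]$ is a Hermitian form of norm at most $\kappa\eta$ on $E_{\varphi(y)}$. The value of the polarized form $[X_y,y]$ at $(\iota_xu,\iota_yv)$ is $\langle\pi(y-x)u,v\rangle$. Consequently
\[
\Big\|V^*S^{\varphi(a)}V-\frac{\#(X\cap(X+a))}{\#X}\,\pi(a)\Big\|\le\kappa\eta .
\]
For small $\eta$, this and \eqref{folner} give (ii).
\end{proof}

Let $\pi_1,\dots,\pi_d$ be representations of $\Lambda_+$ with commuting ranges. For $a=(a^1,\dots,a^d)\in\Lambda_+^d$ put $\pi(a)=\prod_i\pi_i(a^i)$. A finite sum $f=\sum_{a\in\Lambda_+^d}C_a\zeta^a$ with matrix coefficients is a trigonometric polynomial on $\T^{Ld}$. We write $\|f\|_\infty$ for its supremum norm and $\pi(f)=\sum_aC_a\otimes\pi(a)$.

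\begin{Theorem}\label{transfer}
Let $\clf_1,\dots,\clf_d$ be circular families with $\delta(\clf_i)=1$, and let $\pi_1,\dots,\pi_d$ be commuting layered representations. For every $f$ as above and every $\varepsilon>0$, there exist a commuting tuple $S\in\clf_1\times\dots\times\clf_d$ and a polynomial $p$, with coefficients of the same size as those of $f$, such that
\[
\|p\|_\infty\le\|f\|_\infty\quad\text{and}\quad\|p(S)\|\ge\|\pi(f)\|-\varepsilon .
\]
\end{Theorem}

\begin{proof}
Choose a finite set $A\subset\Lambda_+$ containing $0$ such that $f$ is supported in $A^d$. Apply Lemma~\ref{step} to $\pi_1$ and $\clf_1$, and replace $\pi_2,\dots,\pi_d$ by $\tilde\pi_2,\dots,\tilde\pi_d$. These are restrictions of multiples of layered representations, so they are layered. They commute with each other and with the new operator $S_1$.

Now apply the lemma to $\tilde\pi_2$ and $\clf_2$. The operator $\tilde S_1$ is a restriction of $S_1^{(\infty)}$, so it still belongs to $\clf_1$. Continue in this way. At each step, every product $W$ of the other operators satisfies
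\[
V^*S^{\varphi(a)}\tilde WV=V^*S^{\varphi(a)}VW .
\]
Let $\eta>0$, and take the successive errors small enough. After $d$ steps we have a commuting $S\in\clf_1\times\dots\times\clf_d$, homomorphisms $\varphi_1,\dots,\varphi_d$, and a composite map $V$ such that
\[
\big\|V^*S_1^{\varphi_1(a^1)}\cdots S_d^{\varphi_d(a^d)}V-\pi(a)\big\|<\eta\qquad(a\in A^d).
\]
In particular $\|V\|^2\le1+\eta$. Let $p(z)=\sum_aC_a\prod_iz_i^{\varphi_i(a^i)}$. Every value of $p$ on $\T^d$ is a value of $f$, and
\[
(1+\eta)\|p(S)\|\ge\|\pi(f)\|-\eta\sum_a\|C_a\| . \qedhere
\]
\end{proof}

\section{Tuples without dilations}\label{nodilation}

We first show that, as far as matrix polynomials are concerned, families with $\delta=1$ are as wild as the family of all contractions. Put $e_0=0$, and for $k\in\{0,\dots,L\}^d$ write $e(k)=(e_{k_1},\dots,e_{k_d})\in\Lambda_+^d$.

\begin{Theorem}\label{universal}
Let $\clf_1,\dots,\clf_d$ be circular families with $\delta(\clf_i)=1$. Let $T$ be an arbitrary commuting $d$-tuple of contractions, let $p$ be a matrix polynomial, and let $\varepsilon>0$. There exist a commuting $S\in\clf_1\times\dots\times\clf_d$ and a matrix polynomial $p'$ such that
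\[
\|p'\|_\infty\le\|p\|_\infty\quad\text{and}\quad\|p'(S)\|\ge\|p(T)\|-\varepsilon .
\]
\end{Theorem}

\begin{proof}
Let $T$ act on $\clh$, and let $(u_w)$ be the standard basis of $\ell^2(\Lambda_+^d)$. For $a\in\Lambda_+$, write $w+_ia$ for the result of adding $a$ to the component $w^i$ of $w$. The formula
\[
\pi_i(a)(h\otimes u_w)=T_i^{\,|w^i+a|-|w^i|}h\otimes u_{w+_ia}
\]
defines commuting representations on $\clh\otimes\ell^2(\Lambda_+^d)$.

To see that $\pi_i$ is layered, let $\rho_l$ act on $\clh\otimes\ell^2(\{w:|w^i|\le l\})$. Here $\rho_l(a)$ is the translation $w\mapsto w+_ia$ if $|a|\le l$, and is zero otherwise. Put $D_l=(I-T_i^*T_i)^{1/2}$ for $l<L$, and $D_L=I$. The map
\[
h\otimes u_w\longmapsto\bigoplus_{l=|w^i|}^LD_lT_i^{\,l-|w^i|}h\otimes u_w
\]
is an isometry which intertwines $\pi_i$ with $\rho_0\oplus\dots\oplus\rho_L$.

Write $p=\sum_\alpha C_\alpha z^\alpha$, with $C_\alpha$ acting on $\C^r$. Let $E_{k,k'}$ be the matrix units for an orthonormal basis $(v_k)$ indexed by $\{0,\dots,L\}^d$, and put
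\[
f(\zeta)=\sum_{\alpha,k}C_\alpha\otimes E_{k+\alpha,k}\,\zeta^{e(k+\alpha)-e(k)} .
\]
The sum is over those $\alpha,k$ for which both $k$ and $k+\alpha$ are indices. All exponents lie in $\Lambda_+^d$. For each $\zeta$, a diagonal unitary conjugates $f(\zeta)$ to a finite section of the Toeplitz operator with symbol $p$. So $\|f\|_\infty\le\|p\|_\infty$.

For $\xi\in\C^r\otimes\clh$ put $J\xi=(L+1)^{-d/2}\sum_k\xi\otimes v_k\otimes u_{e(k)}$. Then $J$ is an isometry. Since $\pi(e(k+\alpha)-e(k))$ sends $h\otimes u_{e(k)}$ to $T^\alpha h\otimes u_{e(k+\alpha)}$, for large $L$ we have
\[
J^*\pi(f)J=\sum_\alpha\prod_{i=1}^d\Big(1-\frac{\alpha_i}{L+1}\Big)\,C_\alpha\otimes T^\alpha .
\]
This tends to $p(T)$ as $L\to\infty$. Now apply Theorem~\ref{transfer}.
\end{proof}

The next proposition is a consequence of the main result of \cite{New}. We include a short proof to keep the article self-contained. It uses the upper triangular constructions of Foguel \cite{Foguel} and the anticommuting coefficients of Pisier \cite{Pisier}.

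\begin{Proposition}\label{triple}
There is no constant $C$ such that \eqref{vN} holds for all matrix polynomials and all commuting triples of contractions.
\end{Proposition}

\begin{proof}
Let $K=\{1,\dots,t\}^3$. For $i=1,2,3$, order $K$ lexicographically, with the order of the $i$-th coordinate reversed. Let $r_i(k)\in\{1,\dots,t^3\}$ be the rank of $k$ in this order. For $i\ne j$, the $i$-th and $j$-th orders agree on a pair only if its two elements first differ in the remaining coordinate. So a set on which these two orders agree has at most $t$ elements.

Put $n(k)=(3^{r_1(k)},3^{r_2(k)},3^{r_3(k)})$. For $\alpha\in\Z_+^3$, let $\chi_k(\alpha)=1$ if $2\alpha_i>n_i(k)$ for at least two indices $i$, and let $\chi_k(\alpha)=0$ otherwise. In this proof $e_1,e_2,e_3$ is the basis of $\Z^3$, and $\le$ is the coordinatewise order. Call $\alpha$ an \emph{$i$-crossing} for $k$ if
\[
\alpha+e_i\le n(k),\qquad\chi_k(\alpha)=0,\qquad\chi_k(\alpha+e_i)=1 .
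\]
In that case $2\alpha_i+1=n_i(k)$, so $\alpha$ and $i$ determine $k$. Also $\alpha'=n(k)-\alpha-e_i$ is an $i$-crossing for $k$. Thus $\alpha\mapsto\alpha'$ is an involution on the set of $i$-crossings.

Let $h_{ij}(\alpha)$ be the largest size of a set on which the $i$-th and $j$-th orders agree, and whose elements $k'$ all satisfy $n_i(k')<2\alpha_i$ and $n_j(k')<2\alpha_j$. The function $h=h_{12}+h_{13}+h_{23}$ is nondecreasing, with $h(0)=0$ and $h\le3t$.

At an $i$-crossing for $k$ there is $j\ne i$ with $n_j(k)/2<\alpha_j\le n_j(k)$. Every $k'$ allowed in the definition of $h_{ij}(\alpha)$ precedes $k$ in both orders, and $k$ itself is allowed at $\alpha+e_i$. Hence
\begin{equation}\label{jump}
h(\alpha+e_i)\ge h(\alpha)+1\quad\text{at every $i$-crossing }\alpha .
\end{equation}

Let $U_k$, $k\in K$, be anticommuting self-adjoint unitaries on a finite dimensional space $\cle$. Put $q=t/(t+1)$ and $c=e^{-6}/(t+1)$. Form the orthogonal sum of copies $\cle u_\alpha$ and $\cle v_\alpha$ of $\cle$, for $\alpha\in\Z_+^3$, with norms
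\[
\|\xi u_\alpha\|=q^{h(\alpha)}\|\xi\|,\qquad\|\xi v_\alpha\|=q^{-h(\alpha)}\|\xi\| .
\]
Set $v_\alpha=0$ for $\alpha\notin\Z_+^3$. On the algebraic sum, define
\begin{gather*}
D_i(\xi u_\alpha)=\xi u_{\alpha+e_i},\qquad D_i(\xi v_\alpha)=\xi v_{\alpha-e_i},\\
Z(\xi u_\alpha)=\xi u_\alpha-c\sum_k\chi_k(\alpha)(U_k\xi)v_{n(k)-\alpha},\qquad Z(\xi v_\alpha)=\xi v_\alpha .
\end{gather*}
The maps $T_i=Z^{-1}D_iZ$ commute. The map $T_i$ agrees with $D_i$ on every summand, except that at an $i$-crossing $\alpha$ for $k$,
\[
T_i(\xi u_\alpha)=\xi u_{\alpha+e_i}+c(U_k\xi)v_{\alpha'} .
\]
So $T_i$ is an orthogonal sum of scalar blocks of norm at most one and of triangular blocks
\[
\cle u_\alpha\oplus\cle v_{\alpha'+e_i}\longrightarrow\cle u_{\alpha+e_i}\oplus\cle v_{\alpha'} .
\]
By \eqref{jump}, the diagonal entries of a triangular block have norm at most $q$. Its off-diagonal entry has norm at most $cq^{-6t}\le1-q$. Hence each $T_i$ is a contraction.

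The compression of $T^{n(k)}$ from $\cle u_0$ to $\cle v_0$ is $cU_k$. Let $p(z)=\sum_k\overline{U_k}z^{n(k)}$. Then
\[
\|p(T)\|\ge c\Big\|\sum_k\overline{U_k}\otimes U_k\Big\|=ct^3 .
\]
On $\T^3$ we have $p^*p+pp^*=2t^3I$, so $\|p\|_\infty\le\sqrt{2t^3}$. The ratio of these two bounds tends to infinity with $t$.
\end{proof}

Theorem~\ref{universal} enlarges the matrix size, so scalar polynomials require a separate construction. We use a system of equations on a torus in which each equation is imposed on its own summand of the Hilbert space, although few of them can hold at any one point. The idea is that of the no-signalling correlations of Popescu and Rohrlich \cite{PR}.

\begin{Proposition}\label{eight}
For every $L$ there are eight commuting layered representations and a scalar $f\ne0$ with $\|\pi(f)\|\ge\frac1{10}\sqrt L\,\|f\|_\infty$.
\end{Proposition}

\begin{proof}
Choose $m$ such that $K=\{k\in\{1,\dots,L\}^4:\sum_ik_i=m\}$ has at least $L^3/4$ elements. Choose $\omega_k\in\T$, $k\in K$, such that $\prod_k\omega_k^{n_k}=1$ with integers $n_k$ only if all $n_k=0$. Write $\xi^a$, $a\in\Lambda^4$, for the characters of $\T^{4L}$. For $k\in K$, let $\nu_k$ be the translate of Haar probability measure carried by the coset $\{\xi^{e(k)}=\omega_k\}$. For all other $k$, let $\nu_k$ be normalized Lebesgue measure.

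For $s\in\Lambda_+^4$ put $|s|=(|s^1|,\dots,|s^4|)$ and $\ell(s)=\sum_i|s^i|$. If $\ell(s)>m$, let $\clh_s=\{0\}$. Otherwise let $\clh_s$ be the closed span in $L^2(\nu_{|s|})$ of the characters $\xi^c$ with $c,s-c\in\Lambda_+^4$. For $a,a'\in\Lambda_+^4$ define
\[
\pi(a,a'):\clh_s\to\clh_{s+a+a'}
\]
to be multiplication by $\xi^a$, or zero if $\ell(s+a+a')>m$.

We claim that this map is an isometry when $\ell(s+a+a')\le m$. Put $k=|s+a+a'|$. The claim is clear if $k=|s|$. Otherwise $|s^i|<k_i$ for some $i$, and $\ell(s)<m$, so the characters spanning $\clh_s$ are orthonormal in $\clh_s$. The difference of two of their exponents has $i$-th component of level less than $k_i$. It is therefore not a nonzero multiple of $e(k)$, and the characters remain orthonormal in $L^2(\nu_k)$. This proves the claim.

We obtain a representation $\pi$ of $\Lambda_+^8$ on $\bigoplus_s\clh_s$, that is, eight commuting representations of $\Lambda_+$. Consider either of the two which change $s^i$. It is layered, the space of $\rho_l$ being the sum of those $\clh_s$ for which
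\[
\min\Big(L,\ m-\sum_{j\ne i}|s^j|\Big)=l .
\]

For a positive integer $M$, define
\[
f_k(\zeta,\zeta')=\Big(\frac{\bar\omega_k\,\zeta^{e(k)}+\zeta'^{\,e(k)}}2\Big)^M,\qquad f=\sum_{k\in K}f_k .
\]
The operator $\pi(f_k)$ sends $1\in\clh_0$ to the function $2^{-M}(\bar\omega_k\xi^{e(k)}+1)^M$ in $\clh_{Me(k)}\subset L^2(\nu_k)$. That function equals $1$ almost everywhere. The resulting vectors are orthonormal as $k$ varies, so $\|\pi(f)\|\ge L^{3/2}/2$.

As $M\to\infty$, the function $\sum_k|f_k|$ decreases pointwise to the number of $k\in K$ with $(\zeta\bar\zeta')^{e(k)}=\omega_k$. This number is at most $4L$. Indeed, any $4L+1$ of the vectors $e(k)\in\Z^{4L}$ satisfy a nontrivial integer relation, which the $\omega_k$ would inherit. By compactness, $\|f\|_\infty\le5L$ for large $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) were proved in Section~\ref{families}. Suppose that $\delta(\clf_i)=1$ for $i=1,2,3$. By Proposition~\ref{triple} and Theorem~\ref{universal}, there are commuting triples in $\clf_1\times\clf_2\times\clf_3$ for which the best constant in the matrix form of \eqref{vN} is arbitrarily large. Their direct sum belongs to $\clf_1\times\clf_2\times\clf_3$ and admits no constant.

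If $d>3$, take the tensor product of the underlying space with nonzero spaces carrying members of $\clf_4,\dots,\clf_d$, and let each operator act on its own factor. This gives a commuting $d$-tuple for which (iii) fails.

The last assertion of the theorem follows in the same way from Proposition~\ref{eight} and Theorem~\ref{transfer}.
\end{proof}

\section{Examples and concluding remarks}

The idea behind Theorem~\ref{A} gives a very concrete triple. It is in the spirit of Lubin's commuting quasinormal pair \cite{Lubin}.

\medskip
\textbf{Example.} Let $H^2$ be the Hardy space of the disc, and let $\clh=\C u\oplus(H^2\otimes\C^3)$ with $\|u\|=1$. Put $v=2^{-1/2}(1,1,1)$ and
\[
D_1=\operatorname{diag}(0,-1,1),\quad D_2=\operatorname{diag}(1,0,-1),\quad D_3=\operatorname{diag}(-1,1,0).
\]
Define $S_iu=1\otimes D_iv$, and let $S_i=M_z\otimes D_i$ on $H^2\otimes\C^3$. These three operators commute. The kernel of $S_i$ is $H^2\otimes\ker D_i$. It reduces $S_i$, and on its orthogonal complement $S_i$ is a unilateral shift of multiplicity two. So each $S_i$ is the direct sum of a shift and zero, and in particular is subnormal. For the polynomial \eqref{p0} we have $p_0(S)u=9z\otimes v$. By Lemma~\ref{eleven},
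\[
\|p_0(S)\|^2\ge\frac{243}2>121=\|p_0\|_\infty^2 .
\]
The adjoints $S_1^*,S_2^*,S_3^*$ are thus commuting operators, each an $m$-hypercontraction for all $m$, which violate von Neumann's inequality. Their product is zero, which is a pure $m$-hypercontraction. So a model by commuting inner multipliers of $A^2_m(\cle)$, as obtained for two factors in \cite{BD}, is not available for three factors even when each factor is hypercontractive.

\begin{proof}[Proof of Corollary~\ref{C}]
Let $\clf_0$ consist of the restrictions to invariant subspaces of the operators $\bigoplus_kr_kU_k$, where $0\le r_k<1$ and the $U_k$ are unitary, taken up to unitary equivalence. This is a circular family with $\delta(\clf_0)=1$. Its members are subnormal, and their adjoints are pure $m$-hypercontractions for all $m$.

The class (c) is circular, because $M_z\otimes U$ is unitarily equivalent to $M_z\otimes I$. It has $\delta=1$, because $\|M_z^n\|=1$ for all $n$ while $M_z^n\to0$ strongly.

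For both families, Theorem~\ref{B} provides the second and third tuples. For the first, take $L=1$. The representations $\pi_i(a)=S_i^a$ of $\Z_+$ given by the example are layered, so Theorem~\ref{transfer} applies with $f=p_0$. All three conclusions are preserved on taking adjoints, which gives (b).
\end{proof}

There are families on the positive side of Theorem~\ref{B} that are larger than the isometries. For $0<c<1$, one is the family of contractions with $\|T^nx\|\ge c\|x\|$ for all $n$ and $x$. For $0\le r<1$, another consists of the restrictions of operators $U\oplus B$ with $U$ unitary and $\|B\|\le r$. Commuting $d$-tuples from either family satisfy \eqref{vN} with a constant depending only on $d$ and on $c$ or $r$. By Theorem~\ref{A}, that constant exceeds one as soon as $d\ge3$.

Two questions are left open. First, the number two in Theorem~\ref{B} is exact, but we do not know whether the number eight is. Is every commuting triple of subnormal contractions polynomially bounded? Second, the results of \cite{ALM,LMR} show that there are positive cases of a different nature once rotation invariance is dropped. What replaces the condition $\delta(\clf)<1$ for general hereditary families?

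\end{document}
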